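# Finite-amplitude necks, bulges and kinks in elasto-capillary tubes: existence and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soft tube that slides on a rigid core, or inside a rigid sleeve, can neck or bulge when its free surface carries enough surface tension. Weakly non-linear theory describes the onset of this instability, and simulations show that it ends in a two-phase state. We prove that the two are joined by a branch of exact solutions of axisymmetric finite elasticity. For thin walls the result holds for strongly elliptic isotropic materials, with no smallness assumption on the amplitude. For walls of arbitrary thickness it holds near the threshold surface tension, under a coercivity condition that we verify for a neo-Hookean tube on a core. Every neck and bulge on the branch has exactly one unstable direction, whereas the final kink is stable. We also find the neo-Hookean gradient stiffness in closed form and show that it changes sign under strong compression, where the accepted sub-critical scenario fails.

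## 1. Introduction

Surface tension deforms a solid appreciably when the body is no larger than the ratio of its surface tension $\gamma$ to its shear modulus. Gel filaments of this size develop beads [4]. For solid cylinders, beading has been explained as phase separation [5,6] that begins with a localised neck or bulge [7].

Emery and Fu [1,2] studied hollow tubes in which the inner surface (their Case 2) or the outer surface (Case 3) is in smooth contact with a rigid wall. Their formal near-critical expansion [1] predicts a sub-critical neck or bulge, according as the axial stretch $\lambda$ lies below or above a threshold $\lambda_{\min}$. At the threshold it predicts a super-critical kink. The signs of their coefficients rest on numerical evaluation, and they leave the stability of the localised solutions open.

Larger amplitudes have been treated by Maxwell's rule and finite elements [2,10], and by one-dimensional gradient models for solid cylinders [8,11] and inflated tubes [9]. These models are accurate, but they are derived by formal expansion. Layers coating a rigid cylinder are studied in [12], and existence of minimisers for a second-gradient solid with surface energy is proved in [13]. We know of no proof that finite-amplitude elasto-capillary necks and kinks exist in classical finite elasticity, or of their stability properties in that theory.

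Here we supply such proofs. We reduce the exact equations to a conservative system in the plane (Theorem 1). The reduction requires the tangent modulus to be small relative to the gradient stiffness, but it does not require the amplitude to be small. It gives the whole branch from bifurcation to the Maxwell state (Theorem 2), and the stability of every solution on that branch (Theorem 3).

The fixed-point argument in weighted spaces follows the centre-manifold tradition [14–16]. The stability proof adapts Jacobi's substitution, and its conclusions parallel classical ones for scalar gradient models [17]. What allows a finite range of stretch is a partial Legendre transform in which the wall thickness is treated as a slowly varying coefficient.

Section 2 sets up the problem, and section 3 examines the uniform states. Section 4 contains the non-linear analysis. Section 5 treats strong compression and Case 3, and section 6 concludes.

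## 2. Problem formulation

Consider an infinite incompressible tube $A\le R\le B$ with a smooth isotropic strain energy $W(\mathbf F)$. We scale stresses by the shear modulus and lengths by the radius of the constrained surface. Put
$$t=\tfrac12(B^2-A^2),\qquad g=\gamma/t,\qquad \kappa=t\ \text{ (Case 2)},\qquad \kappa=-t\ \text{ (Case 3)}.$$
For a thin wall, $t$ is the thickness to leading order.

### (a) Stream function

For an axisymmetric deformation $(R,Z)\mapsto(r,z)$, write
$$R^2=S:=1+2\kappa x,\qquad r^2=s:=1+2\kappa y,\qquad z=t\xi .$$
The constrained surface is $x=0$ and the free surface is $x=1$. As in [1,18], incompressibility is satisfied by setting $y=\phi_\xi$ and $Z=t\phi_x$, where $\phi=\phi(x,\xi)$ and $\phi(0,\xi)=0$.

With $J=\phi_{x\xi}>0$, $\alpha=\phi_{xx}$ and $\beta=\phi_{\xi\xi}$, the components of $\mathbf F$ are the hoop stretch $r/R$ and
$$r_R=\frac Rr\Big(J-\frac{\alpha\beta}J\Big),\qquad r_Z=\pm\frac{\beta}{rJ},\qquad z_R=\mp\frac{R\alpha}J,\qquad z_Z=\frac1J .$$
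Let $L(x,y,J,\alpha,\beta)=JW(\mathbf F)$. By isotropy, $L$ is unchanged under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. The choice of sign above is therefore immaterial, and $L$ is smooth in $\kappa$ through $\kappa=0$.

Let $h(\xi)=y(1,\xi)$, which is the ratio of the deformed to the undeformed cross-sectional area. The free surface has radius $b=\sqrt{1+2\kappa h}$, and the energy is $2\pi t^2$ times
$$\int\Big\{\int_0^1L\,dx+g\sqrt{b^2+h_\xi^2}\Big\}d\xi. \tag{2.1}$$

### (b) Separation of the uniform part

Write $\phi=x\int h\,d\xi+\psi$, so that $\psi=0$ at $x=0,1$. Put $q=h_\xi$ and $Y=(q,\psi)$. A superscript $0$ denotes evaluation at $(x,xh,h,0,0)$. Define
$$e_0(h)=\int_0^1L^0dx,\qquad e=e_0+gb,\qquad n(x,h)=L_y^0-\frac{d}{dx}L_J^0,$$
$$\begin{aligned}M={}&L(x,\,xh+\psi_\xi,\,h+\psi_{x\xi},\,\psi_{xx},\,xq+\psi_{\xi\xi})-L^0-L^0_y\psi_\xi-L^0_J\psi_{x\xi}\\&-n_h\,q\psi+g\big(\sqrt{b^2+q^2}-b\big).\end{aligned}$$
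The integrand in (2.1) equals $e(h)+\int_0^1M\,dx+\partial_\xi\int_0^1n\psi\,dx$. Since $L^0_\alpha=L_\beta^0=0$, the function $M$ vanishes to second order at $Y=0$ for every $h$.

A compactly supported variation of $\phi$ changes $h$ by a function of zero mean. Hence the equilibrium equations are the Euler–Lagrange equations of $e-Ph+\int M\,dx$ for some constant $P$:
$$\frac{\delta}{\delta\psi}\iint M=0,\qquad L_\alpha=0\ \text{ at } x=0,1, \tag{2.2}$$
$$\Pi=\frac1g\int_0^1M_q\,dx,\qquad \Pi_\xi=E(h)+\frac1g\int_0^1M_h\,dx. \tag{2.3}$$
Here $V=(e-Ph)/g$ and $E=V'$. The boundary condition in (2.2) expresses zero shear traction.

## 3. Primary deformation and gradient stiffness

The primary states have $Y=0$, $h=1/\lambda$ and $P=e'(h)$. Their axial force is $\mathcal N=2\pi t(e-he')$. The localisation condition $d\mathcal N/d\lambda=0$ of [1,2] is therefore $e''=0$, or
$$g=g_{\rm cr}(h):=b^3e_0''(h)/\kappa^2 .$$

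Let $\mathcal X=H^2\cap H^1_0$ on the strip $0<x<1$. The second variation at a primary state, in the direction $(\delta h,\delta\psi)=(\eta,\chi)$, is $e''\|\eta\|^2+\mathfrak q_h(\eta_\xi,\chi)$, where
$$\begin{aligned}\mathfrak q_h(p,\chi)=\iint\Big[&L^0_{yy}\chi_\xi^2+2L^0_{yJ}\chi_\xi\chi_{x\xi}+L^0_{JJ}\chi_{x\xi}^2+L^0_{\alpha\alpha}\chi_{xx}^2+2L^0_{\alpha\beta}\chi_{xx}(xp+\chi_{\xi\xi})\\&+L^0_{\beta\beta}(xp+\chi_{\xi\xi})^2-2n_hp\chi+\frac gb\,p^2\Big].\end{aligned}$$
Our basic hypothesis is that, for some $\nu>0$,
$$\mathfrak q_h(p,\chi)\ge\nu\big(g\|p\|_{L^2}^2+\|\chi\|_{H^2}^2\big)\qquad(p\in L^2(\mathbb R),\ \chi\in\mathcal X). \tag{G}$$
It implies that every mode of non-zero wavenumber is stiffer than the infinitely long mode. It persists under small changes of the parameters.

The *gradient stiffness* $K(h)$ is the minimum of the $x$-integral in $\mathfrak q_h$ over $\chi=\chi(x)$, with $p=1$. We denote the minimiser by $\chi_*$. Slowly modulated test functions show that (G) gives $K\ge\nu g$, and the choice $\chi=0$ gives $K\le Cg$.

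A collection of parameters $(\kappa,g)$ and compact intervals $I$ is called a *uniform family* if:

- the pairs $(\kappa,h)$ with $h\in I$ stay in a compact set on which $b>0$ and $L$ is smooth near the primary states;
- $g$ is bounded below by a positive constant;
- (G) holds on $I$ with a single $\nu$.

The constants $C$ below depend only on these bounds. In particular, they remain bounded as $g\to\infty$.

### (a) Thin walls

**Proposition 1.** *Let $I$ be compact, and let $W$ be strongly elliptic in plane strain at $\operatorname{diag}(h,1,1/h)$ for $h\in I$. Then all sufficiently small $t$ and sufficiently large $g$ form a uniform family, in both Cases, and $|e''|/g\le C(g^{-1}+t^2)$ on $I$.*

*Proof.* At $\kappa=0$, $L$ is independent of $x$ and $y$. A sine series in $x$ and a Fourier transform in $\xi$ diagonalise $\mathfrak q_h(0,\chi)$, with symbol
$$L^0_{\alpha\alpha}k_1^4+(L^0_{JJ}+2L^0_{\alpha\beta})k_1^2k_2^2+L^0_{\beta\beta}k_2^4 .$$
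This is the second derivative of $L$ along the line $D^2\phi+\varepsilon\,k\otimes k$. On that line $J$ and $J\mathbf F$ are affine in $\varepsilon$, so $\mathbf F$ moves on a volume-preserving rank-one line. The second derivative of $L=JW$ then has the sign of that of $W$, and so it is positive.

Thus $\mathfrak q_h(0,\cdot)$ is coercive, and it remains so for small $t$. The bulk terms containing $p$ are bounded by $C\|p\|(\|p\|+\|\chi\|_{H^2})$, and they are absorbed by $g\|p\|^2/b$ when $g$ is large. Finally, $e''=e_0''-g\kappa^2/b^3$. ∎

The proposition covers every $W=W(\operatorname{tr}\mathbf F\mathbf F^T)$ with $W'>0$ and $W''\ge0$, including the neo-Hookean and Gent models.

### (b) Neo-Hookean walls of arbitrary thickness

In the primary state $s=1+2\kappa hx$. Put $c=hS/s=1+(h-1)/s$ and $w=\ln(S/s)$, and let a subscript $1$ denote the value at $x=1$. Define
$$m(x)=c_1x+\frac{w-xw_1}{2\kappa}+\frac{x(w-w_1)}2,\qquad D=h\int_0^1\frac{m^2}S\,dx .$$

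**Proposition 2.** *For a neo-Hookean tube in either Case,*
$$K=\frac gb+\frac1h\int_0^1\frac{x^2}s\,dx-D, \tag{3.1}$$
*and (G) holds whenever $g/b>D$. In Case 2, for every thickness, this inequality holds at every bifurcation point with $\lambda\ge1/18$. Moreover, $g_{\rm cr}$ then has a local minimum at some $\lambda>1$.*

*Proof.* Here
$$2L=\frac Ss\,\frac{(J^2-\alpha\beta)^2}{J}+\frac{\beta^2/s+S\alpha^2+1}{J}+\frac sS\,J-3J .$$
Differentiation gives
$$L^0_{yy}=\frac{4\kappa^2h^2c}{s^2},\qquad L^0_{yJ}=\kappa\Big(\frac1S-\frac{3hc}s\Big),\qquad L^0_{JJ}=3c+h^{-3},$$
$$L^0_{\alpha\alpha}=\frac Sh,\qquad L^0_{\alpha\beta}=-c,\qquad L^0_{\beta\beta}=\frac1{hs},\qquad n=\frac{\kappa(h-1)^2(2c+1)}{sS^2}.$$
Both $m_{xx}$ and $(cx)_{xx}+n_h$ equal $\kappa(c-1)[S(c-1)+c+1]/S^2$, and $m=cx$ at $x=0,1$. Hence $\int(cx\chi_{xx}+n_h\chi)\,dx=\int m\chi_{xx}\,dx$. Integrating the other cross terms by parts and completing the square, we find
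$$\begin{aligned}\mathfrak q_h=\iint\Big[&(c+h^{-3})\chi_{x\xi}^2+\frac{s_x^2}{2s^2}(c^{-2}-1)\chi_\xi^2+\frac{(xp+\chi_{\xi\xi})^2}{hs}\\&+\frac Sh\Big(\chi_{xx}-\frac{hmp}S\Big)^2\Big]+\Big(\frac gb-D\Big)\|p\|^2 .\end{aligned}\tag{3.2}$$
This gives (3.1).

For $f$ vanishing at $x=0,1$, the substitution $f=s^{1/2}\tilde f$ yields
$$\int cf_x^2\,dx\ge\int (s_x/s)^2\big(\tfrac34c-\tfrac12\big)f^2\,dx .$$
Also $\tfrac34c+\tfrac12c^{-2}>1$ for all $c>0$. The first two terms of (3.2) therefore contribute at least $h^{-3}\|\chi_{x\xi}\|^2$, and (G) follows when $g/b>D$.

Now let $\kappa>0$ and $g=g_{\rm cr}$. We must show that $\|m\|_*^2<e_0''$, where $\|f\|_*^2=(h\kappa^2/b^2)\int_0^1 f^2S^{-1}dx$. Direct integration gives
$$e_0''=2+h^{-3}-\frac{w_1}{2\kappa}+\frac{2h-1}{b^2}-\frac{\kappa h(h-1)}{b^4}. \tag{3.3}$$
We have $-w_1/(2\kappa)\ge(h-1)/b^2$ and $\kappa h/b^2<\frac12$. It follows that $e_0''\ge2c_1$ for $h\ge1$, and that $e_0''\ge h^{-3}$ for $h\le1$.

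The function $|w|$ is increasing and concave, with $w(0)=0$ and $|w_1|\le\Lambda:=|\ln h|$. Thus $|w-xw_1|$ and $|w-w_1|$ are both at most $(1-x)\Lambda$. Using also $x/S\le1/S_1$, $S\ge\max(1,2\kappa x)$ and $h/b^2\le c_1$, we bound the squared norms of the three terms of $m$ by $c_1/8$, $c_1\Lambda^2/12$ and $\Lambda^2/192$. Hence
$$\|m\|_*\le\sqrt{2\max(c_1,1)}\,\Big(\frac14+\frac{5\Lambda}{4\sqrt{24}}\Big).$$
For $1\le h\le18$ the bracket is less than $1$ and $c_1\ge1$. For $h\le1$ we have $c_1\le 1$, and the right side is less than $1+\Lambda\le h^{-3/2}$. This proves the inequality.

Finally, (3.3) gives $g_{\rm cr}\to\infty$ as $h\to0$, and $g_{\rm cr}'(1)=3b/\kappa>0$. So $g_{\rm cr}$ has a local minimum in $0<h<1$. ∎

## 4. Finite-amplitude analysis

Let $|f|_{k,\xi_0}$ be the $H^k$ norm on the cell $|\xi-\xi_0|<1$, and put
$$\|f\|_k=\sup_{\xi_0}|f|_{k,\xi_0},\qquad \|f\|_{k,\sigma}=\sup_{\xi_0}\mathrm e^{-\sigma|\xi_0|}|f|_{k,\xi_0}.$$
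For $Y=(q,\psi)$ we use $H^2\times H^4$ and omit the index $k$.

An equilibrium is *localised* if $h$ is even about some point, strictly monotone on each side of it, and convergent at infinity. It is a *kink* if $h$ is strictly monotone and bounded.

### (a) Exact reduction

**Theorem 1.** *For each uniform family there is $\rho_0>0$ with the following property. Suppose that $0<\rho\le\rho_0$ and*
$$|e''|\le\rho^4g\quad\text{on } I. \tag{4.1}$$
*Call an equilibrium slowly varying if $h(\xi)\in I$ for all $\xi$ and $\|Y\|\le\rho^{3/2}$.*

*(i) Every slowly varying equilibrium is uniform, periodic, localised or a kink.*

*(ii) For each $P\in e'(I)$ there is a Lipschitz function $\Phi$ on $I$ such that*
$$\Phi'=E\,(1+O(\rho)),\qquad \Phi=V+O(E^2). \tag{4.2}$$
*Call a closed subinterval of $I$ a hill if $\Phi$ takes equal values at its ends and larger values inside. Up to translation, the slowly varying localised equilibria with multiplier $P$ correspond one-to-one to the hills with $E=0$ at exactly one end. The increasing kinks correspond one-to-one to the hills with $E=0$ at both ends. In each case the hill is the closure of the range of $h$.*

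Thus $\Phi$ is an exact potential for the full problem. It has the same critical points and the same critical values as the Maxwell potential $V$.

*Proof.* **Step 1: elimination of $Y$.** Regard $q$ as independent of $h$. Write (2.3)₁ and (2.2) as
$$\mathcal G(h,Y)=(\Pi,0,0).$$
Since $H^2$ is an algebra on each cell, $\mathcal G$ is a smooth map into $H^2\times L^2\times H^{3/2}$ on each cell, with bounds independent of $g$. Also $\mathcal G(h,0)=0$. Let $\mathcal A_h$ be its linearisation in $Y$ at $Y=0$, for constant $h$.

The weak form of $\mathcal A_h(p,\chi)=f$ is
$$\mathfrak q_h\big((p,\chi),(p',\chi')\big)=g\int f_1p'+\langle(f_2,f_3),\chi'\rangle .$$
By (G) and the Lax–Milgram lemma, it has a unique solution. The energy estimate bounds $\|p\|_{L^2}$ uniformly in $g$. Testing with $(0,\chi)$ then bounds $\|\chi\|_{H^2}$ uniformly in $g$. The same argument applied to two $\xi$-derivatives gives $p\in H^2$.

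We now use standard elliptic regularity [19]: a coercive fourth-order variational problem on $\mathcal X$ with smooth coefficients, interior data in $L^2$ and natural boundary data in $H^{3/2}$ has its solution in $H^4$. Hence $\mathcal A_h^{-1}$ is uniformly bounded.

Conjugation by $\mathrm e^{\pm2\sigma\xi}$ changes $\mathcal A_h$ by $O(\sigma)$. For a small fixed $\sigma>0$, therefore,
$$|\mathcal A_h^{-1}f|_{\xi_0}\le C\sum_{i\in\mathbb Z}\mathrm e^{-2\sigma|i|}|f|_{\xi_0+i}. \tag{4.3}$$
This extends $\mathcal A_h^{-1}$ to data growing no faster than a polynomial times $\mathrm e^{\sigma|\xi|}$. A cut-off argument gives uniqueness in that class.

Let $I_\rho$ be the $\rho$-neighbourhood of $I$. Suppose that $h$ takes values in $I_\rho$, and that $\|h_\xi\|_1+\|\Pi\|_2\le\Theta\rho$ with $\Theta$ fixed. Consider two solutions with $\|Y\|=O(\rho)$, and denote differences by $\Delta$. Freezing $h$ at $\xi_0$ gives
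$$\begin{gathered}\mathcal A_{h(\xi_0)}\Delta Y=(\Delta\Pi,0,0)+\mathsf r,\\ |\mathsf r|_{\xi_0+i}\le C\rho(1+|i|)|\Delta Y|_{\xi_0+i}+C\rho|\Delta h|_{2,\xi_0+i}.\end{gathered}\tag{4.4}$$
For small $\rho$, (4.3) absorbs the first error term, so that
$$\|\Delta Y\|_\sigma\le C\big(\|\Delta\Pi\|_{2,\sigma}+\rho\|\Delta h\|_{2,\sigma}\big),\qquad \|Y\|_\sigma\le C\|\Pi\|_{2,\sigma},\qquad \|Y\|\le C_0\|\Pi\|_2. \tag{4.5}$$
The constant $C_0$ is independent of $\Theta$.

The same freezing argument gives an a priori bound for the linearisation of $\mathcal G$ at $Y=0$ with variable $h$. That operator is invertible by the method of continuity, on deforming $h$ linearly to a constant. The contraction principle now gives a unique solution $Y=\mathcal Y[h,\Pi]$ of size $O(\rho)$.

**Step 2: a planar system.** Assume that $\min_I|E|\le\rho^2$. This holds if $P\in e'(I)$. It also holds if a slowly varying equilibrium exists, as we see by averaging (2.3)₂ over long intervals. By (4.1), $|E|\le C\rho^2$ and $|E'|\le C\rho$ on $I_\rho$.

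Choose smooth cut-offs $\theta$ and $\vartheta$ as follows:

- $\theta$ is the identity on $I_{\rho/2}$ and takes values in $I_\rho$;
- $\vartheta$ is odd, is the identity on $[-2\rho,2\rho]$, and is bounded by $3\rho$;
- their $k$th derivatives are $O(\rho^{1-k})$.

With $Y=(q,\psi)=\mathcal Y[\theta(h),\vartheta(\Pi)]$, we solve
$$h=h_0+\int_0^\xi q,\qquad \Pi=\Pi_0+\int_0^\xi\Big\{E(\theta(h))+\frac1g\int_0^1M_h(\theta(h),Y)\,dx\Big\} \tag{4.6}$$
in the set $\|\Pi_\xi\|_1\le\rho$, $\|h_\xi\|_1\le C_1\rho$. Here $C_1$ is chosen so that $C_0\|\vartheta(\Pi)\|_2\le C_1\rho$.

The expression in braces is $O(\rho^2)$ in $\|\cdot\|_1$, so the set is mapped into itself. On this set the cut-offs are uniformly Lipschitz in $\|\cdot\|_{2,\sigma}$. By (4.5), the braces have Lipschitz constant $C\rho$ in $(h,\Pi)$. Integration is bounded from $\|\cdot\|_{1,\sigma}$ to $\|\cdot\|_{2,\sigma}$. Hence (4.6) is a contraction, with constant $C\rho^{1/2}$, in the norm $\rho^{1/2}\|h\|_{2,\sigma}+\|\Pi\|_{2,\sigma}$.

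The fixed point is Lipschitz in $(h_0,\Pi_0)$ and in $P$. By uniqueness and translation invariance, the fixed points are the orbits of an autonomous Lipschitz system in the $(h,\Pi)$ plane. This system is reversible, because the equations are invariant under $(h,\Pi,Y)(\xi)\mapsto(h,-\Pi,-Y)(-\xi)$.

While an orbit lies in the box $I\times[-\rho,\rho]$, it satisfies the exact equations (2.2)–(2.3). Conversely, every slowly varying equilibrium is an orbit in this box, by the uniqueness in Steps 1 and 2.

Take two initial points in the box at distance $d$. The contraction estimate and (4.5) give $\|\Delta h\|_{2,\sigma}+\|\Delta\Pi\|_{2,\sigma}\le Cd$. Then (4.6) gives $\|\Delta\Pi_\xi\|_{1,\sigma}\le C\rho d$. Insert this in (4.3)–(4.4), noting that $\vartheta$ acts as the identity for $|\xi|\le1/\rho$. On the cell at the origin we obtain
$$\Delta Y=\Delta\Pi_0\,Y_0+O(\rho d),\qquad \Delta\Pi_\xi=O(\rho d), \tag{4.7}$$
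where
$$Y_0=\mathcal A_{h_0}^{-1}(1,0,0)=p_0\,(1,\chi_*),\qquad p_0=g/K\in[1/C,C].$$

Equation (4.6) also gives $\|\Pi\|_{2,\sigma}\le C(|\Pi_0|+|E(h_0)|+\rho\|Y\|_\sigma)$. With (4.5), this yields
$$\|Y\|_\sigma\le C(|\Pi_0|+|E(h_0)|). \tag{4.8}$$
Reversibility gives $q=0$ when $\Pi=0$. Therefore, in the box,
$$h_\xi=p_0\Pi\,(1+O(\rho)),\qquad \Pi_\xi|_{\Pi=0}=E\,(1+O(\rho)). \tag{4.9}$$

**Step 3: a first integral.** Define
$$\mathcal B=\frac1g\int_0^1\Big[M-qM_q-\psi_\xi\big(M_{\psi_\xi}-\partial_\xi M_{\psi_{\xi\xi}}\big)-\psi_{x\xi}M_{\psi_{x\xi}}-\psi_{\xi\xi}M_{\psi_{\xi\xi}}\Big]dx .$$
Multiply (2.2) by $\psi_\xi$, integrate in $x$, and use (2.3). This shows that $H=V(h)+\mathcal B$ is constant along an orbit while it remains in the box.

At each $\xi$, $\mathcal B$ is a smooth function of $h$ and of $Y$ in the cell norm, and it vanishes to second order at $Y=0$. Its quadratic part at $Y_0$ is $g^{-1}(\frac12Kp_0^2-gp_0)=-\frac12p_0$.

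Regard $H$ as a function of $(h,\Pi)$, and put $\Phi(h)=H(h,0)$. At $\Pi=0$, (4.7) and (4.8) give $Y=O(E)$ and $\Delta Y=O(\rho\,\Delta h)$. This proves (4.2).

In general, $Y=\Pi Y_0+O(|E|+\rho|\Pi|)$. Together with (4.7), this gives
$$H=V-\tfrac12p_0\Pi^2+O(E^2+|E\Pi|+\rho\Pi^2), \tag{4.10}$$
$$\partial_\Pi H=-p_0\Pi\,(1+O(\rho))\quad\text{wherever } E(h)=0. \tag{4.11}$$

**Step 4: the orbits.** Consider a non-constant orbit that stays in the box. If $\Pi$ never vanishes, (4.9) makes it a kink. If $\Pi$ vanishes exactly once, reversibility makes it localised. If $\Pi$ vanishes more than once, reversibility makes it periodic. This proves (i).

In the first two cases, the limits at infinity are rest points, at which $\Pi=E=0$. At a turning point $E\ne0$. In both cases $\Phi$ equals the level $H$ of the orbit at each end of the range of $h$.

Suppose that $\Phi\le H$ somewhere inside the range. Then $\Phi$ has an interior minimum with $\Phi\le H$, and $E=0$ there. The orbit passes this value of $h$ with $\Pi\ne0$, so (4.11) gives $H<\Phi$, a contradiction. The range is therefore a hill.

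Conversely, take a hill with $E=0$ at one or both ends. By (4.1), both $E$ and the oscillation of $V$ on $I$ are $O(\rho^4)$. By (4.10), an orbit at the level of the ends of the hill has $|\Pi|\le C\rho^2$ while it is in the box. It cannot turn inside the hill, since $\Phi>H$ there. By (4.11), it cannot cross an end at which $E=0$.

If $E\ne0$ at one end $h_*$, start the orbit at $(h_*,0)$. By (4.9) it enters the hill, and it must converge to the other end. If $E=0$ at both ends, start at a maximum point of $\Phi$ in the hill. There, (4.11) provides exactly one $\Pi>0$ with the required level, and the orbit converges to the two ends.

In each case the orbit is unique and stays in the box. By (4.8), $\|Y\|\le C\rho^2$, so the equilibrium is slowly varying. Since $y_x=Z_\xi/t=J>0$, the deformation is injective. ∎

### (b) The branch at fixed $\gamma$

We call $e$ *double-welled* on $I$ if the following hold for some $h_1<h_2$:

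- $e''<0$ on $(h_1,h_2)$, and $e''>0$ on $I\setminus[h_1,h_2]$;
- the points $h_R<h_1$ and $h_L>h_2$ of common tangency lie in $I$.

The slope of the common tangent is denoted by $P_M$. The bifurcation stretches are $\lambda_{\rm cr}^L=1/h_2$ and $\lambda^R_{\rm cr}=1/h_1$, and the Maxwell stretches are $\lambda_{L,R}=1/h_{L,R}$.

**Theorem 2.** *Assume the hypotheses of Theorem 1, and let $e$ be double-welled on $I$. Among slowly varying equilibria, and up to translation and reflection, the following hold.*

*(i) For each far-field stretch $\lambda\in(\lambda_L,\lambda^L_{\rm cr})$ there is exactly one localised solution, and it is a neck. For each $\lambda\in(\lambda_{\rm cr}^R,\lambda_R)$ there is exactly one, and it is a bulge. There is none for any other $\lambda$.*

*(ii) There is exactly one kink, and it joins $\lambda_L$ to $\lambda_R$.*

*(iii) Each localised family is continuous in $\lambda$. Its amplitude tends to zero at the bifurcation stretch. At the Maxwell stretch its core lengthens without bound, and each flank converges locally to the kink.*

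*Proof.* Put $h_\infty=1/\lambda$ and $P=e'(h_\infty)$. We treat $h_\infty\le h_1$, the case $h_\infty\ge h_2$ being symmetric. A point of $(h_1,h_2)$ is a strict maximum of $\Phi$, so it cannot be the end of a hill.

Let $h_R<h_\infty<h_1$, so that $P>P_M$. On $[h_\infty,h_L]$ the function $\Phi$ rises to a single maximum and then falls. Since $e$ lies above its common tangent,
$$V(h_L)-V(h_\infty)\le-|E(h_L)|\,(h_L-h_\infty).$$
Also $|E(h_L)|\le\rho^4(h_L-h_\infty)$ by (4.1). The error $O(E^2)$ in (4.2) is therefore too small to change the sign, and $\Phi(h_L)<\Phi(h_\infty)$. So there is a hill $[h_\infty,h_*]$ with $h_*<h_L$ and $E(h_*)\neq0$, which gives the bulge. There is no hill to the left of $h_\infty$, where $\Phi$ is monotone.

If $h_\infty=h_R$, then $[h_R,h_L]$ is a hill with $E=0$ at both ends. This can occur only for $P=P_M$, which proves (ii).

If $h_\infty<h_R$, every other critical value of $\Phi$ exceeds $\Phi(h_\infty)$, and $\Phi$ is increasing on $I\cap[h_L,\infty)$. If $h_\infty=h_1$, then $\Phi$ is monotone to the left of $h_\infty$ and decreasing just to its right. In neither case is $h_\infty$ the end of a hill.

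Finally, $\Phi$ depends continuously on $P$ and is strictly decreasing at $h_*$. Hence $h_*$ is continuous, tends to $h_1$ as $h_\infty\to h_1$, and tends to $h_L$ as $h_\infty\to h_R$. In the last limit, (4.11) shows that the point at which the orbit crosses the top of the hill converges to the corresponding point of the kink. Continuous dependence gives (iii), because the kink takes infinite length to reach $h_L$. ∎

### (c) Thin walls and the near-critical limit

**Thin walls.** Put $\Gamma=\gamma t$, so that $g=\Gamma/t^2$. Fix a compact range of $\Gamma>0$ and any compact interval $I$ of strong ellipticity. By Proposition 1, (4.1) holds with $\rho=O(t^{1/2})$. Theorem 1 therefore applies for all small $t$, however large $I$ is, and Theorem 2 applies whenever $e$ is double-welled on $I$.

Up to an affine function, $e$ converges smoothly to
$$\bar e(h)=h\,W(\operatorname{diag}(h,1,1/h))-\tfrac12\Gamma h^2 .$$
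Along the solutions $Y=O(t)$, so that $\Pi_\xi=E+O(t^3)$. Also $p_0\to1$. By (4.2) and (4.9), the profiles converge locally uniformly in $z$ to those of
$$\Gamma h_{zz}=\bar e'(h)-\bar e'(h_\infty).$$

For the neo-Hookean material, $t^2g_{\rm cr}\to3h+h^{-3}$ smoothly. This limit is strictly convex, with minimum $4$ at $h=1$. The limiting profiles satisfy
$$\Gamma h_z^2=\frac{(h-1/\lambda)^2}{h}\Big\{h^2-\Big(\Gamma-\frac2\lambda\Big)h+\lambda^2\Big\}.$$
The Maxwell stretches are reciprocal,
$$\lambda_{L,R}=\tfrac14\big(\Gamma\mp\sqrt{\Gamma^2-16}\big),$$
and the kink is
$$z=\frac{\sqrt\Gamma}{h_L-h_R}\Big\{\sqrt{h_R}\,\ln\frac{\sqrt h-\sqrt{h_R}}{\sqrt h+\sqrt{h_R}}+\sqrt{h_L}\,\ln\frac{\sqrt{h_L}+\sqrt h}{\sqrt{h_L}-\sqrt h}\Big\}.$$

Given any $\Gamma_1>4$, take $I=[1/\Gamma_1,\Gamma_1]$. For small $t$, $e$ is then double-welled on $I$ for every $\gamma$ above the threshold $\gamma_{\min}$ with $\gamma t\le\Gamma_1$. We thus obtain exact kinks with arbitrarily large ratio $\lambda_R/\lambda_L$.

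If instead $\lambda\neq1$ is fixed and $\gamma$ is the control parameter, localised solutions exist, in the limit $t\to0$, for
$$2(\lambda+\lambda^{-1})<\Gamma<\lambda^3+3\lambda^{-1}.$$
They are necks for $\lambda<1$ and bulges for $\lambda>1$.

**Arbitrary thickness.** Near any bifurcation point at which (G) holds, (4.1) is satisfied on a short interval $I$. Suppose that $g_{\rm cr}$ has a local minimum there and is strictly monotone on either side. For the neo-Hookean material, this monotonicity follows from analyticity. Then $e$ is double-welled on $I$ for $g$ slightly above the minimum, and Theorem 2 applies. By Proposition 2, this covers neo-Hookean tubes of every thickness in Case 2.

At a bifurcation point with $e'''\ne0$, (4.2) produces a small hill based at $h_\infty$ exactly when $e''(h_\infty)>0$. So the bifurcation is sub-critical. Letting $\rho\to0$ in (2.3) and (4.9), and using (4.8), shows that the rescaled profile converges to that of
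$$Kh_{\xi\xi}=e''(h_\infty)(h-h_\infty)+\tfrac12e'''\,(h-h_\infty)^2 .$$
This is the amplitude equation of [1]. In our units, its linear coefficients for control by $\lambda$ and by $\gamma$ are
$$\kappa_1=-\frac{e'''}{t^2\lambda^2K},\qquad \tilde\kappa_1=-\frac1{t\,b^3K}, \tag{4.12}$$
with $K$ given by (3.1) for the neo-Hookean material.

### (d) Stability

Let $Q[X]$, with $X=(\eta,\chi)\in H^1(\mathbb R)\times\mathcal X$, be the second variation of the energy at an equilibrium. Compactly supported variations of $\phi$ are dense in this space, since the mean of $\eta$ can be removed by adding a low, wide bump. Any instability found below can therefore be produced without moving the remote ends.

Put $u=h_\xi$ and $U=(u,\psi_\xi)$. Translation invariance gives $Q[U,\cdot\,]=0$.

**Theorem 3.** *Under the hypotheses of Theorem 1, with $\rho_0$ reduced if necessary, slowly varying equilibria have the following properties.*

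*(i) For a kink, $Q\ge0$, with equality only on multiples of $U$.*

*(ii) For a localised solution, $Q$ has Morse index exactly one, and its kernel is spanned by $U$.*

*(iii) For a non-uniform periodic solution, $Q$ takes negative values.*

*Proof.* Let $jX$ list $\eta$, $\eta_\xi$ and the derivatives of $\chi$ up to second order. Then $Q[X]=\iint\mathfrak a(jX,jX)$, where $\mathfrak a$ is the Hessian of $e+M$. Its $hh$ and $hq$ entries are $O(g\rho)$, and its $h\psi$ entries are $O(\rho)$. All entries involving $\psi$ are bounded independently of $g$.

Put $l=\rho^{-1/4}$. Applying (4.7) to a solution and its translate gives
$$|Y_\xi|\le C(|\Pi_\xi|+\rho|\Pi|),\qquad |\Pi_{\xi\xi}|\le C\rho(|\Pi|+|\Pi_\xi|), \tag{4.13}$$
where the first left-hand side is the cell norm.

If $|\Pi|\le l|\Pi_\xi|$ at some point, the second bound keeps $\Pi_\xi$ constant, to relative error $O(\rho^{1/2})$, within distance $3l$ of that point. Consequently, zeros of $\Pi$ are more than $3l$ apart. Also $|\Pi_\xi|\le2|\Pi|/l$ at points farther than $l$ from every zero, since otherwise $\Pi$ would change sign within that distance. At such points,
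$$|u_\xi|+|j\psi_\xi|\le C\rho^{1/4}|u|. \tag{4.14}$$
In particular, $U\in H^1\times\mathcal X$ for kinks and localised solutions, since $u$ is bounded and integrable.

*A lower bound.* Let $X$ have compact support. For a kink, put $v=\eta/u$ and $\eta_0=0$. For a localised solution centred at $0$, assume that $\eta(\pm l')=0$, where $l'=l+3$. Let $\eta_0$ be the part of $\eta$ in $|\xi|<l'$, and put $v=\eta/u$ outside this interval and $v=0$ inside it.

Let $\bar v$ be a mollification of $v$ over unit distance, and define
$$p=uv_\xi+\eta_{0\xi},\qquad \tilde\chi=\chi-\bar v\psi_\xi,\qquad X^*=(v^2u,\ \bar v^2\psi_\xi+2\bar v\tilde\chi).$$
The quantities $\bar v-v$, $\bar v_\xi$ and $\bar v_{\xi\xi}$ are bounded by $C\tau$, where $\tau(\xi)=\|v_\xi\|_{L^2(\xi-1,\xi+1)}$. The product rule gives
$$jX=v\,jU+T,\qquad jX^*=v^2jU+2vT+T^*,$$
where
$$T=(\eta_0,p,j\tilde\chi)+O(\tau|j\psi_\xi|),\qquad T^*=O(\tau^2|j\psi_\xi|+\tau|j\tilde\chi|).$$
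The $O$-terms occur only in the $\chi$ entries. Since $Q[U,X^*]=0$,
$$Q[X]=\iint\big\{\mathfrak a(T,T)-\mathfrak a(jU,T^*)\big\}. \tag{4.15}$$

By (4.14), $\|\tau u\|_{L^2}\le C\|p\|_{L^2}$ and $|\mathfrak a(jU,T^*)|\le C\rho^{1/4}|u||T^*|$. Poincaré's inequality gives $\|\eta_0\|_{L^2}\le Cl\|p\|_{L^2}$, so the terms containing $\eta_0$ have relative size $O(\rho l^2)$. A partition of unity on the scale $l$ extends (G) to the variable coefficient $h(\xi)$, with relative error $O(l^{-1}+\rho l)$. Therefore
$$Q[X]\ge(\nu-C\rho^{1/4})\big(g\|p\|_{L^2}^2+\|\tilde\chi\|_{H^2}^2\big). \tag{4.16}$$

This inequality extends to general $X$ by density and Fatou's lemma. For a kink, its right side vanishes only if $v$ is constant and $\tilde\chi=0$, which proves (i). For a localised solution, it shows that $Q$ is positive definite on the subspace $\eta(\pm l')=0$, which has codimension two.

*A negative direction.* Take a maximal interval on which $\Pi\ne0$, with one end at $\xi=0$. In the periodic case, choose this to be the end at which $|\Pi_\xi|$ is larger. Put $\omega=|\Pi_\xi(0)|>0$.

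Let $v$ be the indicator function of the interval, smoothed over unit distance, and put $X_1=vU$. By (4.13), $jU=O(\omega)$ where $v$ varies. The identity (4.15), now with $X^*=v^2U$, gives $|Q[X_1]|\le Cg\omega^2$.

Let $X_2=(\zeta(\xi/l),0)$, where $\zeta$ is smooth, is supported in $[-1,1]$, and equals $1$ on $[-\frac12,\frac12]$. Then $|Q[X_2]|\le Cg/l$.

To find the cross term, subtract $Q[U,vX_2]=0$ from $Q[X_1,X_2]$. Only the cell at the origin contributes. The $x$-integral of the $q$ entry of $\mathfrak a(jU,\cdot)$ is $\partial_\xi\int M_q\,dx=g\Pi_\xi$. Hence
$$Q[X_1,X_2]=-g\int_{-1}^1v_\xi\Pi_\xi\,d\xi+O(\rho g\omega)=\pm g\omega\,(1+O(\rho)).$$
For large $l$, it follows that $Q[X_1]\,Q[X_2]<Q[X_1,X_2]^2$. So $Q$ is indefinite on the span of $X_1$ and $X_2$, which proves (iii).

For a localised solution, (4.16) shows that any subspace on which $Q\le0$ has dimension at most two. A negative direction and $U$ already span such a subspace, and (ii) follows. ∎

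The theorem holds uniformly along the branch, including arbitrarily shallow necks and arbitrarily long ones. It addresses the question, raised in [1], of whether the passage from neck to kink is gradual or sudden. On an infinite tube none of the intermediate localised states is stable, so the tube cannot pass through them quasi-statically.

## 5. Strong compression and Case 3

Emery and Fu [1] take $\tilde\kappa_1$ to be generally negative. In Case 3 they infer sub-critical necking all the way to closure of the bore at $\lambda=1-A^2$. By (4.12), this sign is equivalent to $K>0$, which does not always hold.

**Proposition 3.** *For a neo-Hookean tube of any thickness, $K\to-\infty$ along the bifurcation curve as $\lambda\downarrow1-A^2$ in Case 3, and as $\lambda\downarrow0$ in Case 2. Wherever $K<0$ on that curve, the primary state is already unstable to periodic modes before the localisation threshold is reached.*

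*Proof.* On the bifurcation curve, $g/b=b^2e_0''/\kappa^2$.

In Case 3, $b\to0$ while $h$ tends to a limit greater than $1$. By (3.3), $g/b$ is positive and $O(b^{-2})$. The second term of (3.1) is $O(|\ln b|)$. Since $m=hS_1b^{-2}x+O(|\ln b|)$, we have $D\ge b^{-4}/C$, and this term dominates.

In Case 2, $h\to\infty$. Now $g/b=O(h\ln h)$, and the second term of (3.1) is bounded. On $[\frac12,1]$ we have $m=-(1-x)\ln h/(2\kappa)+O(1)$. Hence $D\ge h(\ln h)^2/C$, which again dominates.

For the last assertion, take $\eta=\cos k\xi$ and $\chi=\chi_*\eta_\xi$. The mean second variation is $\frac12(e''+Kk^2+O(k^4))$. If $K<0$ and $e''=0$, this is negative for some small $k\ne0$. It remains negative for the same $k$ when $e''$ is slightly positive. ∎

In these regimes the coefficients (4.12) have signs opposite to those used in [1]. A hypothesis such as (G) is therefore necessary for the sub-critical scenario. Proposition 2 shows that in Case 2 the failure requires $\lambda<1/18$. In Case 3, $g/b>D$ is an explicit sufficient test for (G), and $K>0$ is an explicit necessary one.

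## 6. Conclusion

For thin-walled tubes we have proved that the bifurcation to a neck or bulge continues, through exact solutions of finite amplitude, to the Maxwell kink. The solutions are unique among slowly varying equilibria. Necks and bulges are saddles of index one, periodic beads are unstable, and the kink is stable up to translation. The same conclusions hold near the threshold surface tension for any thickness when (G) is satisfied, and so for every neo-Hookean tube in Case 2.

Thick walls far from the threshold are not covered, and we have not computed $\rho_0$. The uniqueness statement does not exclude creased or strongly sheared states. Stability here refers to the second variation under axisymmetric perturbations of an infinite tube. End constraints may stabilise long necks, and circumferential modes can intervene in Case 3 [3].
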